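\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\TT}{\mathcal{T}}

\title{Optimal delay tails in polling systems with switch-over times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a polling system with any number of queues, Poisson arrivals, light-tailed service times and deterministic switch-over times, and ask how small the tail of the delay can be made by scheduling. Without switch-over times the optimal tail is of order $\ee^{-\gamma t}$, and first-come first-served attains it up to a constant factor. We determine the price of the switch-over times. The smallest achievable probability that the delay exceeds a given value $t$ is $t^{\beta+o(1)}\ee^{-\gamma t}$. If one policy has to be used for all $t$, the best power of $t$ is a second exponent $\beta'\geq\beta$. Both exponents are obtained from deterministic scheduling problems, and they are explicit for two queues. We show that $\beta'>\beta$ at all sufficiently high loads. In such systems no policy is tail-optimal, even in the weak sense: every policy loses a power of $t$ against some other policy along a sequence of values of $t$.

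\bigskip\noindent\textbf{Keywords:} polling, switch-over times, tail-optimal scheduling, large deviations

\bigskip\noindent\textbf{Mathematics Subject Classification:} 60K25, 60F10, 90B36
\end{abstract}

\section{Introduction}

This paper deals with a single server that attends $N$ queues and loses a fixed switch-over time whenever it moves from one queue to another. Arrivals are Poisson and service times are light-tailed. Neither the order of the visits nor the service discipline is prescribed. We ask how small the probability of a long delay can be made, and whether one policy is best for all long delays at once.

Such polling systems describe machines with setups, signalised intersections and reconfigurable communication links; see \cite{boon,borst} for surveys. Service requirements in these areas are often stated in terms of high quantiles of the delay. Meeting them involves a conflict. Serving customers in order of arrival protects those who have waited longest, but wastes capacity on switching. Long visits save capacity, but let the customers in the other queues grow old.

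Without switch-over times the problem has been solved. First-come first-served (FCFS) has a delay tail asymptotic to $C\ee^{-\gamma t}$, and the decay rate $\gamma$ is optimal \cite{stolyar}. FCFS is even \emph{weakly tail-optimal}: no policy improves on its tail by more than a constant factor \cite{boxmazwart,wierman}. Grosof et al.\ \cite{nudge} showed that the constant can be lowered, and Yu and Scully \cite{boost} found its optimal value. With switch-over times, tails and large deviations have been studied under given disciplines \cite{choudhury,delcoigne,duffield}. In particular, Choudhury and Whitt \cite{choudhury} and Duffield \cite{duffield} found polynomial prefactors in the tails of classical polling models. Work on optimal control has concentrated on the amount of work and on average costs \cite{hofri,hu,liu,reiman}. Divakaran and Saks \cite{saks} minimise the largest delay up to a constant factor for adversarial input, and Mohammadalizadeh and Karl \cite{dart} have recently proposed a rule aimed at tail delays in a polling model. To our knowledge, the optimal tail has remained unknown, even for two queues, as has the existence of a tail-optimal policy.

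Our main contribution is to determine the optimal tail up to a factor $t^{o(1)}$. The decay rate $\gamma$ survives the switch-over times, but a power of $t$ appears. This power is $t^{\beta}$ if the policy may be tuned to the value of $t$, and $t^{\beta'}$ if it may not. Both exponents are identified for any number of queues and any matrix of switch-over times. When they differ, as they do at all sufficiently high loads, no weakly tail-optimal policy exists. Wierman and Zwart \cite{wierman} proved an impossibility result for policies that must cope with both light and heavy tails. Ours holds for a single, fully known, light-tailed input.

The idea is as follows. A delay of size $t$ is typically caused by a period of overload whose length is proportional to $t$. During such a period the server lags far behind the arrivals. It can therefore compute long in advance which customers will be critical, and how much service and switching must precede them. Its visits can grow geometrically at first, and shrink geometrically as it approaches the critical customers. This takes a switching time of order $\log t$, and each unit of it multiplies the tail by $\ee^{\gamma}$. A server that does not know $t$ must let its visits grow more slowly, because the overload may end at any moment.

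The paper is organised as follows. Section~\ref{model} describes the model. Section~\ref{fluid} treats the deterministic problems that define the exponents. Lower bounds for all policies are proved in Section~\ref{lower}. In Section~\ref{upper} we construct policies that match them, which leads to the main result, Theorem~\ref{main}. We close with examples and a short discussion.

\section{Model description and notation}\label{model}

There are $N\geq2$ queues $Q_1,\dots,Q_N$. Customers arrive at $Q_i$ in a Poisson stream of rate $\lambda_i>0$, with service times distributed as $B_i>0$. All streams and service times are independent. We put $\lambda=\sum_i\lambda_i$ and assume that $\rho=\sum_i\lambda_i\E[B_i]<1$. A move from $Q_i$ to $Q_j\neq Q_i$ takes a fixed time $r_{ij}>0$ and cannot be interrupted; we set $r_{ii}=0$. Since the server may pass a queue without serving it, we can assume that the $r_{ij}$ satisfy the triangle inequality. A \emph{tour} $Q_1,\dots,Q_N,Q_1$ takes switching time $r=r_{12}+\dots+r_{N1}$, so $r_{ij}\leq r$. The service times are light-tailed in the sense that
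\[
\psi(s)=\sum_{i=1}^N\lambda_i\big(\E[\ee^{sB_i}]-1\big)-s
\]
has a root $\gamma>0$ and is finite in a neighbourhood of $\gamma$.

\paragraph{Policies.}
The system starts empty, with the server at $Q_1$. A policy decides when to idle, when and where to switch, and whom to serve. It may randomise, and it may interrupt a service and resume it later. It learns each service time upon arrival, but knows nothing about future arrivals. The \emph{delay} $W_j$ of the $j$th arriving customer is the time from arrival to departure. The delay tail of a policy $\pi$ is
\[
p_\pi(t)=\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\P(W_j>t).
\]
This is the usual steady-state tail when a steady state exists. As in \cite{boxmazwart,boost}, $\pi$ is \emph{weakly tail-optimal} if $\sup_{\pi'}\limsup_{t\to\infty}p_\pi(t)/p_{\pi'}(t)<\infty$.

\paragraph{Change of measure.}
For an interval $I$, let $A_i(I)$ be the work that arrives at $Q_i$ during $I$, and let $A_0(I)$ be the total number of arrivals. We write $A_i(u)=A_i((0,u])$, $A(u)=\sum_{i=1}^NA_i(u)$ and $X(u)=A(u)-u$. We use the following standard facts \cite[Chapter~XIII]{asmussen}. The process $\ee^{\gamma X(u)}$ is a martingale. It defines a measure $\Ph$ such that
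\begin{equation}\label{twist}
\P(\mathcal E)=\Eh\big[\ee^{-\gamma X(\tau)};\mathcal E\big]
\end{equation}
for every event $\mathcal E$ that is determined at a bounded stopping time $\tau$. Under $\Ph$ the input is again compound Poisson. The mean rate of $A_0$ is $\theta_0=\sum_i\lambda_i\E[\ee^{\gamma B_i}]$, and that of $A_i$ is
\[
\theta_i=\lambda_i\E[B_i\ee^{\gamma B_i}],\quad i=1,\dots,N,\qquad\text{with}\quad\theta:=\sum_{i=1}^N\theta_i=1+\psi'(\gamma)>1.
\]
Lundberg's inequality states that $\P(\sup_uX(u)\geq v)\leq\ee^{-\gamma v}$. More generally, if a L\'evy process has negative mean and a finite exponential moment of some positive order, then its supremum has an exponentially bounded tail.

For $\eta>0$ we measure the irregularity of the input by
\[
\zeta_\eta(u)=\max_{0\leq i\leq N}\ \sup_{I\subset[0,u]}\Big(\big|A_i(I)-\theta_i|I|\big|-\eta|I|\Big),
\]
where $I$ ranges over all intervals. There are $C,\kappa>0$, depending on $\eta$, such that
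\begin{equation}\label{zeta}
\Ph(\zeta_\eta(u)\geq z)\leq C(1+u)\ee^{-\kappa z}.
\end{equation}
To see this, apply Lundberg's inequality to $b\mapsto\pm(A_i((k,k+b])-\theta_ib)-\eta b$ for $k=0,\dots,\lceil u\rceil$. Other left endpoints are rounded down for the plus sign and up for the minus sign, at a loss of at most $\theta_i+\eta$.

Below, $C$ denotes a constant that may change from line to line and never depends on $t$.

\section{Fluid schedules}\label{fluid}

In this section work flows into $Q_i$ at the constant rate $\theta_i$. For $y\in\mathbb R_+^N\setminus\{0\}$ we write $\av y=\sum_{i=1}^N\theta_iy_i$, $\ov y=\max_iy_i$ and $\un y=\min_iy_i$, and we put $\one=(1,\dots,1)$. For real $\eta$ we define the convex cones
\[
K_\eta=\{y:\ov y\leq(1+\eta)\av y\},\qquad K'_\eta=\{y\in K_\eta:\un y\geq(2-\theta-\eta)\av y\},
\]
and we set $K=K_0$ and $K'=K'_0$. To interpret them, suppose that for each $i$ the server has processed the work that reached $Q_i$ by time $y_i$. If no time was lost, the present time is $\av y$. Then $y\in K$ means that no work is served before it arrives. The extra condition in $K'$ means that the age $\av y-\un y$ of the oldest work is at most the backlog $(\theta-1)\av y$.

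\subsection{Paths and their costs}

A \emph{path} is a sequence $y^0,\dots,y^n$ in which step $k$ increases only coordinate $i_k$. It lies in a cone if all its points do. Its \emph{cost} is $r_{1i_1}+r_{i_1i_2}+\dots+r_{i_n1}$, and its \emph{backward cost} is the same sum for the order $i_n,\dots,i_1$. Subdividing a step changes neither cost, and deleting an empty step increases neither. Functions of one variable are applied to vectors coordinatewise.

\begin{proposition}\label{maps}
(i) Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\phi(s)/s$ positive and nonincreasing for $s>0$. Then $\phi$ maps each of $K_\eta$ and $K'_\eta$ into itself, and it maps paths to paths without increasing either cost.

(ii) For $0<\alpha<1$ and $L>1$, and all sufficiently small $\delta>0$, the function $s^\alpha$ maps $K_\delta\cap[1,L]^N$ into $K_{-\delta}$ and $K'_\delta\cap[1,L]^N$ into $K'_{-\delta}$.
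\end{proposition}
\begin{proof}
We have $\phi(y_i)\geq y_i\phi(\ov y)/\ov y$, and $\phi(y_i)\leq y_i\phi(\un y)/\un y$ if $\un y>0$. Hence $\phi$ does not increase $\ov y/\av y$ and does not decrease $\un y/\av y$. This gives (i). For $\phi(s)=s^\alpha$ and $y\in[1,L]^N$ both changes are strict, unless $y$ is a multiple of $\one$. In that case both ratios equal $1/\theta\in(2-\theta,1)$. So the images of $K\cap[1,L]^N$ and $K'\cap[1,L]^N$ satisfy the defining inequalities strictly, and (ii) follows by compactness.
\end{proof}

\begin{remark}\label{complete}
Suppose that a path in $K_\eta$ leads from $\one$ to a point with $\ov y\geq L$. Apply $\min(s,L)$, and then raise the remaining coordinates to $L$ in one tour. This tour keeps $\ov y$ fixed and increases $\av y$. The result is a path in $K_\eta$ from $\one$ to $L\one$, at an extra cost of at most $r$. The same holds for the backward cost, with the tour reversed.
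\end{remark}

Let $F(L)$ and $F'(L)$ be the smallest costs of paths from $\one$ to $L\one$ in $K$ and in $K'$, respectively. Let $F^\downarrow(L)$ be the smallest backward cost of such a path in $K$. The constants of interest are
\begin{equation}\label{cdef}
c=\inf_{L>1}\frac{F(L)}{\log L},\qquad c'=\inf_{L>1}\frac{F'(L)}{\log L}.
\end{equation}
If $\theta_i<1$, an exhaustive visit to $Q_i$ is described by the nonnegative matrix $G_i$ that replaces $y_i$ by $\sum_{j\neq i}\theta_jy_j/(1-\theta_i)$ and leaves the other coordinates unchanged. This is a fluid version of the branching description of exhaustive service \cite{resing}. For a polling table $\sigma=(i_1,\dots,i_n)$, let $r(\sigma)=r_{i_1i_2}+\dots+r_{i_ni_1}$, and let $\mathrm{sp}(\sigma)$ be the spectral radius of $G_\sigma=G_{i_n}\cdots G_{i_1}$.

\begin{proposition}\label{limits}
We have $0\leq c\leq c'<\infty$. As $L\to\infty$,
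\[
F(L)/\log L\to c,\qquad F^\downarrow(L)/\log L\to c,\qquad F'(L)/\log L\to c',
\]
and $F^\downarrow(L)\geq c\log L$ for all $L>1$. If $\theta_i\geq1$ for some $i\in\{1,\dots,N\}$, then $c=0$. Otherwise
\begin{equation}\label{spectral}
c=\inf_{\sigma:\ \mathrm{sp}(\sigma)>1}\frac{r(\sigma)}{\log\mathrm{sp}(\sigma)}.
\end{equation}
\end{proposition}
\begin{proof}
The point $\one$ is interior to $K'$, so the three functions are finite for $L$ near $1$. Concatenating scaled copies of a path gives $F(L^n)\leq nF(L)$, and $F$ is nondecreasing by Proposition~\ref{maps}(i). Thus $F(L)\leq\lceil\log L/\log L_0\rceil F(L_0)$ for all $L_0>1$, and $F(L)/\log L$ tends to its infimum. The same argument applies to $F'$ and $F^\downarrow$.

If $\theta_i\geq1$, coordinate $i$ can be raised from $\one$ without ever leaving $K$. By Remark~\ref{complete}, $F$ and $F^\downarrow$ are then bounded.

Now let all $\theta_i<1$. For $y\in K$ we have $y\leq G_iy\in K$, so exhaustive visits generate paths in $K$. They dominate all other paths, as in \cite{levy}. Indeed, on a path in $K$ we have $y^k\leq G_{i_k}y^k=G_{i_k}y^{k-1}$. Hence a path from $\one$ to $L\one$ with visit order $\sigma$ satisfies $G_\sigma\one\geq L\one$. Consider the bilinear form $[y,z]=\av y\av z-\sum_i\theta_iy_iz_i$. The expression
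\[
[G_iy,z]=[y,z]+\frac{\theta_i}{1-\theta_i}\big(\av y-y_i\big)\big(\av z-z_i\big)
\]
is symmetric in $y$ and $z$, and $[\one,z]=(\theta-1)\av z$. Therefore
\[
\av{G_{i_1}\cdots G_{i_n}\one}=\av{G_{i_n}\cdots G_{i_1}\one}\geq\theta L.
\]
So the exhaustive path with the reversed visit order also reaches a point with $\ov y\geq L$. Reversal interchanges the two costs, and Remark~\ref{complete} gives $|F-F^\downarrow|\leq r$. This proves the claims about $F^\downarrow$.

Finally, $G_\sigma\one\geq L\one$ implies $\mathrm{sp}(\sigma)\geq L$, and $r(\sigma)$ is at most the cost of the path. So the infimum in \eqref{spectral} is at most $c$. Conversely, for any table the largest coordinate of $G_\sigma^k\one$ is at least $\mathrm{sp}(\sigma)^k$. Hence $F(\mathrm{sp}(\sigma)^k)\leq kr(\sigma)+3r$, and we let $k\to\infty$.
\end{proof}

The stochastic system only stays close to the cones, so we need a robust form of these bounds.

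\begin{proposition}\label{robust}
For every $\varepsilon>0$ there are $\eta>0$ and $C$ with the following property. Every path $y^0,\dots,y^n$ in $K_\eta$ has cost and backward cost at least $(c-\varepsilon)\log(\ov{y^n}/\ov{y^0})-C$. Every path in $K'_\eta$ has cost at least $(c'-\varepsilon)\log(\ov{y^n}/\ov{y^0})-C$.
\end{proposition}
\begin{proof}
Fix $\alpha<1$ and $L>1$, and let $\eta$ be a value of $\delta$ as in Proposition~\ref{maps}(ii). Subdividing steps if needed, cut the path into pieces along which $\ov y$ grows by the factor $L$, and discard the remainder. Scale a piece so that it starts with $\ov y=1$. Apply $\max(s,1)$, then Remark~\ref{complete}, and then $s^\alpha$. The result is a path in $K$ from $\one$ to $L^\alpha\one$. So both costs of the piece are at least $\alpha c\log L-r$. At most $2r$ of this is due to the moves from and to $Q_1$. Each piece therefore contributes at least $\alpha c\log L-3r$ to the whole path. The first claim follows by taking $\alpha$ close to $1$ and $L$ large.

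If $\theta\geq2$, then $K'=K$ and the second claim follows from the first. If $\theta<2$, we have $\un y\geq(2-\theta)\ov y/4$ on $K'_\eta$ for small $\eta$. We now use pieces along which $\ov y$ grows by the factor $4L/(2-\theta)$. After scaling, $\min(\max(s,1),L)$ turns such a piece into a path in $K'_\eta$ from $\one$ to $L\one$. We apply $s^\alpha$ and conclude as before.
\end{proof}

\subsection{Comparison of the two constants}

\begin{proposition}\label{gap}
(i) If $\theta\geq2$, then $c=c'$.

(ii) If $\theta<2$ and $\theta_i\geq1$ for some $i\in\{1,\dots,N\}$, then $0=c<c'$.

(iii) If $\theta-\theta_i<1$ for $i=1,\dots,N$, then $0<c<c'$.

(iv) If $N=2$ and $\theta_1,\theta_2<1$, then
\begin{equation}\label{two}
\frac rc=\log\frac{\theta_1\theta_2}{(1-\theta_1)(1-\theta_2)},\qquad
\frac r{c'}=\sum_{i=1}^2\log\Big(1+\frac{(\theta-1)^2}{(2-\theta)\theta_i}\Big).
\end{equation}
In particular, for two queues $c<c'$ holds if and only if $\theta<2$.
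\end{proposition}
\begin{proof}
In case (i) we have $K'=K$. If $\theta<2$, then $\ov y\leq\un y/(2-\theta)$ on $K'$. So one visit multiplies $\ov y$ by at most $1/(2-\theta)$, while each new visit costs at least $\min_{i\neq j}r_{ij}$. Hence $c'>0$, which gives (ii).

In case (iii) all $\theta_i<1$ and $\theta<2$. In $K$, a visit to $Q_i$ multiplies $\av y$ by at most $1/(1-\theta_i)$, so $c>0$. The set $\{y\in K':\av y=1\}$ is a compact subset of $(0,\infty)^N$. On this set $\ov y<1$, because $y_i=1$ would give
\[
\av y\geq\theta_i+(\theta-\theta_i)(2-\theta)=1+(\theta-1)(1-\theta+\theta_i)>1.
\]
By continuity and homogeneity, $s^\alpha$ maps $K'$ into $K$ for some $\alpha>1$. Thus $F(L^\alpha)\leq F'(L)$ and $\alpha c\leq c'$.

In case (iv) both cones have the form $\{y:y_1\leq q_1y_2,\ y_2\leq q_2y_1\}$. For $K$ we have $q_1=\theta_2/(1-\theta_1)$. The condition $y_2\geq(2-\theta)\av y$ gives $q_1=1+(\theta-1)^2/((2-\theta)\theta_1)$, which is smaller because $(1-\theta_2)(\theta-1)>0$. The values of $q_2$ are symmetric. A visit to $Q_2$ followed by a visit to $Q_1$ costs $r$ and multiplies $y_1$ by at most $q_1q_2$, with equality if both visits end on the boundary. So in each cone the constant equals $r/\log(q_1q_2)$.
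\end{proof}

\section{Lower bounds}\label{lower}

Fix a policy $\pi$. As in \cite{boost}, we group the customers by busy periods, here those of the $M/G/1$ queue that has the same input and no switch-over times. Let $V_k$ be the largest delay, in the polling system, of a customer in group $k$. The group sizes are i.i.d.\ with mean $1/(1-\rho)$. Hence the expected number of customers in the first $n$ groups with index above $2n/(1-\rho)$ is $o(n)$, and
\begin{equation}\label{groups}
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\P(V_k>s)\leq\frac{2p_\pi(s)}{1-\rho},\qquad s\geq0.
\end{equation}

\paragraph{The critical event.}
Fix $k$, put the time origin at the end of busy period $k-1$ (at $0$ if $k=1$), and change the measure only from that moment on. Fix $\varepsilon>0$, take $\eta$ from Proposition~\ref{robust}, and let $\eta_0>0$ be sufficiently small in terms of $\eta$ and the model. For $c_*\in\{2c,c+c'\}$ put
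\[
w=(c_*-3\varepsilon)\log t,\qquad \ell=(\log t)^2,\qquad H=\frac{2t}{\theta-1},\qquad T=\inf\{u:X(u)>t-w\}.
\]
Let $\mathcal E_k$ be the event that busy period $k$ has not ended by time $T$, and that
\[
T\leq H,\qquad\zeta_{\eta_0}(T)\leq\ell,\qquad X(T)\leq t-w+\log\log t.
\]
Under $\Ph$ the busy period is infinite with positive probability. Each of the three displayed conditions has $\Ph$-probability tending to one. This follows from the law of large numbers, from \eqref{zeta}, and from the fact that a random walk with positive mean and finite variance has a mean overshoot that is bounded uniformly in the level \cite{lorden}. Hence $\Ph(\mathcal E_k)\geq p_0>0$ for large $t$, uniformly in $k$ and $\pi$.

Let $\mathcal Y_k$ be the event that, at every integer time $u\leq T$, every customer of group $k$ present in the polling system has age at most $X(u)+\ell$. Both $\mathcal E_k$ and $\mathcal E_k\cap\mathcal Y_k$ are determined at time $\min(T,H)$.

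\begin{proposition}\label{late}
The following holds for all large $t$, uniformly in $k$ and $\pi$. If $c_*=2c$, then $V_k>t$ on $\mathcal E_k$. If $c_*=c+c'$, then $V_k>t$ on $\mathcal E_k\cap\mathcal Y_k$.
\end{proposition}
\begin{proof}
Suppose that the event in question occurs and that $V_k\leq t$. Call the customers who arrive in $(0,T]$ \emph{marked}. They belong to group $k$, so they have all left by time $T+t$. The time in $(0,T+t]$ that is not spent on marked customers is therefore
\begin{equation}\label{budget}
T+t-A(T)=t-X(T)<w.
\end{equation}
We show that the switch-over times alone exceed $w$. Let $\theta_iy_i(u)$ be the service given by time $u$ to marked customers of $Q_i$. By \eqref{budget}, $u-w\leq\av{y(u)}\leq u$ for $u\leq T+t$. Since $t-w<X(T)\leq(\theta-1+N\eta_0)T+N\ell$, we also have $t/(2\theta)\leq T\leq H$.

\emph{Before time $T$.} Let $(\log t)^3\leq u\leq T$. Then
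\[
\theta_iy_i(u)\leq A_i(u)\leq(\theta_i+\eta_0)u+\ell.
\]
Because $\ell$ and $w$ are $o(u)$, it follows that $y(u)\in K_\eta$. On $\mathcal Y_k$, all marked customers who arrived before $b=(2-\theta-N\eta_0)\lfloor u\rfloor-(N+1)\ell$ have left by time $\lfloor u\rfloor$. So $\theta_iy_i(u)\geq(\theta_i-\eta_0)b-\ell$, and on that event $y(u)\in K'_\eta$.

Coordinate $i$ moves only while the server is at $Q_i$. Thus $y(\cdot)$ traces a path whose cost exceeds the actual switching time by at most $2r$. Along this path $\ov y$ grows by a factor $t^{1+o(1)}$. By Proposition~\ref{robust}, the switching time before $T$ is at least $(c-\varepsilon-o(1))\log t$. On $\mathcal Y_k$ it is at least $(c'-\varepsilon-o(1))\log t$.

\emph{After time $T$.} For $(\log t)^3\leq h\leq t$, let $\theta_ix_i(h)$ be the marked work left in $Q_i$ at time $T+t-h$. All marked customers who arrived by time $T-h$ have then left. Hence
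\[
\theta_ix_i(h)\leq(\theta_i+\eta_0)h+\ell,\qquad\av{x(h)}\geq A(T)-(T+t-h)>h-w.
\]
So $x(\cdot)$ traces a path in $K_\eta$, along which $\ov x$ grows by a factor $t^{1+o(1)}$. The server runs through this path backwards. By Proposition~\ref{robust}, the switching time in $[T,T+t]$ is at least $(c-\varepsilon-o(1))\log t$.

The total is at least $(c_*-2\varepsilon-o(1))\log t>w$, which contradicts \eqref{budget}.
\end{proof}

It remains to show that a policy with a good tail at smaller delays cannot afford to violate $\mathcal Y_k$. This leads to the main result of the section.

\begin{theorem}\label{lowerthm}
(i) As $t\to\infty$, $\inf_\pi p_\pi(t)\geq t^{2\gamma c-o(1)}\ee^{-\gamma t}$.

(ii) If $\ee^{\gamma t}p_\pi(t)$ is bounded by a polynomial in $t$, then $p_\pi(t)\geq t^{\gamma(c+c')-o(1)}\ee^{-\gamma t}$.
\end{theorem}
\begin{proof}
By \eqref{twist}, for $\mathcal E=\mathcal E_k$ and for $\mathcal E=\mathcal E_k\cap\mathcal Y_k$,
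\begin{equation}\label{back}
\P(\mathcal E)\geq\Ph(\mathcal E)\,(\log t)^{-\gamma}\,t^{\gamma(c_*-3\varepsilon)}\ee^{-\gamma t}.
\end{equation}
Part (i) follows from Proposition~\ref{late} and \eqref{groups}, since $\varepsilon$ is arbitrary.

For (ii), suppose that the condition in $\mathcal Y_k$ fails at an integer time $u\leq H$. This event is determined at time $u$, and it implies $X(u)<\min(V_k,H)-\ell$. Changing the measure at each such $u$, we obtain
\[
\Ph(\mathcal E_k\setminus\mathcal Y_k)\leq(H+1)\ee^{-\gamma\ell}\,\E\big[\ee^{\gamma\min(V_k,H)}\big]
\leq(H+1)\ee^{-\gamma\ell}\Big(1+\sum_{j=0}^{\lfloor H\rfloor}\ee^{\gamma(j+1)}\P(V_k>j)\Big).
\]
Average over $k\leq n$ and let $n\to\infty$. By \eqref{groups} and the hypothesis, the upper limit is at most $\ee^{-\gamma\ell}$ times a polynomial in $t$. This is below $p_0/2$ for large $t$. So the averages of $\Ph(\mathcal E_k\cap\mathcal Y_k)$ have lower limit at least $p_0/2$. Now apply \eqref{back}, Proposition~\ref{late} and \eqref{groups} with $c_*=c+c'$.
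\end{proof}

\section{Upper bounds}\label{upper}

We construct a policy $\pi(\TT)$ for any set $\TT\subset(0,\infty)$ of \emph{targets}, the values of $t$ at which the tail should be small. We call $\TT$ \emph{sparse} if $\TT\cap(0,s]$ has at most $1+\log\log s$ elements for every $s\geq3$. In this section $c_*=2c$ if $\TT$ is sparse, and $c_*=c+c'$ otherwise. No constant depends on $\TT$.

\subsection{The policy}

\paragraph{Parameters.}
Fix $\varepsilon\in(0,1)$. Take optimal paths from $\one$ to $L^{1/\alpha}\one$ and apply $s^\alpha$, with $\alpha$ close to $1$ and $L\geq2$ large. By Propositions~\ref{maps} and~\ref{limits}, this gives $\delta\in(0,1)$ and three paths from $\one$ to $L\one$, called \emph{plans}:
\begin{enumerate}
\item $\Gamma$ in $K_{-\delta}$, with cost at most $(c+\varepsilon)\log L-r$;
\item $\Gamma'$ in $K'_{-\delta}$, with cost at most $(c'+\varepsilon)\log L-r$;
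\item $\Gamma^\downarrow$ in $K_{-\delta}$, with backward cost at most $(c+\varepsilon)\log L-r$.
\end{enumerate}
Put $\mu=\frac12\min(1-\rho,\theta-1)$. Next choose $\eta\in(0,\mu/N)$ sufficiently small in terms of $L$, $\delta$ and the model, and subdivide the plans into steps of length at most $\eta$. The last parameter is a large constant $D\geq1$.

\paragraph{Cycles and rounds.}
The policy works in \emph{cycles}. Time, $A_i$ and $X$ are measured from the origin of the current cycle, and the first cycle has origin $0$. The \emph{clock} shows the time minus $D$. The server starts from $Q_1$ at clock value $0$ and does not idle until the cycle ends. It serves each queue in order of arrival. It is in \emph{position} $y$ if, for each $i$, it has served exactly the customers who reached $Q_i$ in $(0,y_i]$. The clock then shows
\begin{equation}\label{clock}
\sum_{i=1}^NA_i(y_i)+S,
\end{equation}
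where $S$ is the switching time used so far in the cycle.

A cycle consists of \emph{rounds}. A round starts at $Q_1$, in a position $a\one$ and at some clock value $u$. The first round has $a=0$ and consists of the closing tour below. Every later round begins with the test
\begin{equation}\label{test}
|A_i(b)-\theta_ib|\leq\eta a\quad\text{for $i=1,\dots,N$ and all $b$ up to the current clock value.}
\end{equation}
\begin{enumerate}
\item \emph{Expansion.} If the test succeeds, the server moves through the positions $ay$, where $y$ runs through a plan. It uses $\Gamma'$ if $t/(3\theta L)\leq a\leq4t/(\theta-1)$ for some $t\in\TT$, and $\Gamma$ otherwise. The test is repeated before every step. If it fails in position $ay$, the plan is \emph{abandoned}. The server then moves to $a\ov y\one$ through the positions $a\max(y,s\one)$, where $s$ runs from $\un y$ to $\ov y$ in increments of $\eta$ (the last one may be shorter). It makes one tour for each increment.
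\item \emph{Approach.} If the first test fails, let $T'$ be the first point at which $X$ attains its maximum over $[a,u]$, and put $d=T'-a$. Suppose that $d>0$ and
\begin{equation}\label{test2}
|A_i((b,T'])-\theta_i(T'-b)|\leq\eta d\quad\text{for $i=1,\dots,N$ and all $b\in[a,T']$.}
\end{equation}
Then the server moves through the positions $T'\one-(d/L)z$, where $z$ runs backwards through $\Gamma^\downarrow$. Otherwise it stays in position $a\one$.
\item \emph{Closing tour.} In all cases the server is now in a position $a'\one$ with $a'\geq a$. It returns to $Q_1$ and moves to position $(a'+D)\one$ in one tour. If the clock then exceeds $a'+D$, a new round starts. Otherwise the cycle ends, and the next cycle has origin $a'+D$.
\end{enumerate}
The closing tours alone form a slotted version of globally gated service \cite{gated}. Expansions and approaches are shortcuts that save tours.

The switching time in a round is bounded by a constant $R$ that does not depend on $D$. We require $D\geq2R/\eta$. Each round advances $a$ by at least $D$, so throughout a round that starts from $a\one$,
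\begin{equation}\label{crude}
S\leq R(a/D+1),\qquad\text{and hence }S\leq\eta a\text{ if }a>0.
\end{equation}
Let $M=\sup_{b\geq0}X(b)$, where $b$ also runs beyond the end of the cycle. In this section $T$ denotes the first point at which $X(T)=M$.

\begin{proposition}\label{expand}
An expansion from $a\one$ only serves customers whose arrival time is at most the current clock value, and during the expansion the clock is at most $2\theta La$. If an expansion takes place, then $M\geq(\theta-1)a/2$. If it uses $\Gamma'$, every customer served in it has delay at most $D+(1-\delta/(2\theta))M$.
\end{proposition}
\begin{proof}
Suppose that a test succeeds at clock value $u$ in a position $ay$ with $a\ov y\leq u$. This inequality holds at the first test. By \eqref{clock}, \eqref{test} and \eqref{crude}, $|u-a\av y|\leq(N+1)\eta a$. The coordinates of the next position are at most $(1-\delta)a\av y+\eta a$. This is at most $u$ if $(N+2)\eta\leq\delta$, because $\av y>1$. The first claim follows by induction, since abandoning a plan does not raise the largest coordinate.

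Let $u^*$ be the clock value at the last successful test, and let $y$ be the last point of the plan that is reached. All positions $az$ of the expansion satisfy $a\ov z\leq u^*$. So the clock in position $az$ is at most $a\av z+(N+1)\eta a\leq2\theta La$. Moreover,
\begin{equation}\label{Mlow}
M\geq X(u^*)\geq(\theta-1)u^*-N\eta a\geq(\theta-1)a\av y-O(\eta a),
\end{equation}
where the implied constants in this proof depend only on $N$ and $\theta$. For small $\eta$ this gives $M\geq(\theta-1)a/2$.

If $\Gamma'$ is used, every point $z$ of the plan up to $y$ satisfies
\begin{equation}\label{age}
\av z-\un z\leq(1-\delta/\theta)(\theta-1)\av y,
\end{equation}
because $\av z-\un z\leq(\theta-1-\delta)\av z$ and $\av z\leq\av y$. The bound \eqref{age} also holds for $z=\max(y,s\one)$ with $\un y\leq s\leq\ov y$. Indeed, $\av z-s$ is convex in $s$, the case $s=\un y$ has just been treated, and at $s=\ov y$ the value is $(\theta-1)\ov y\leq(1-\delta)(\theta-1)\av y$. A customer served in the step or tour that starts from $az$ arrived after $a\un z$, and leaves by clock value $a\av z+O(\eta a)$. The last claim follows from \eqref{Mlow} and \eqref{age} for small $\eta$.
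\end{proof}

\paragraph{Regeneration.}
An approach also serves only customers who arrived by the current clock value. So the clock is at least $a'$ when a closing tour starts, and the customers of that tour are present. Hence the policy is feasible. By \eqref{clock} and \eqref{crude}, the same inequality gives $X(a')\geq-R-\mu a'/2$. Therefore
\[
a'\leq\frac2\mu\Big(R+\sup_{b\geq0}\big(X(b)+\mu b\big)\Big),
\]
and the right-hand side has an exponentially bounded tail. It follows that the number $\nu$ of customers in a cycle has finite moments of all orders, bounded uniformly in $\TT$. All tests look only at arrivals up to the clock value. So the origin of the next cycle is a stopping time for the input, and the cycles are i.i.d. Let $\nu_t$ be the number of customers in a cycle with delay above $t$. By the renewal-reward theorem,
\begin{equation}\label{reward}
p_{\pi(\TT)}(t)=\E[\nu_t]/\E[\nu]\leq\E[\nu_t]/(\lambda D).
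\end{equation}

\subsection{The switching time in a cycle}

Put $\eta_0=\eta/(4\theta L)$. We measure the irregularity of the input on both sides of $T$ by $\xi=N\zeta_{\eta_0}(T)+\zeta^+(T)$, where
\[
\zeta^+(u)=\sup_{h\geq0}\max\big\{X(u+h)-X(u)+\mu h,\ A_0((u,u+h])-2\lambda h\big\}.
\]
Since $N\eta_0\leq\mu$, the definitions give, for all $b,h\geq0$,
\begin{equation}\label{tent}
X(b)\leq M-(\mu|b-T|-\xi)^+,\qquad A_0\big([T-h,T+h]\cap(0,\infty)\big)\leq Ch+\xi.
\end{equation}
Taking $b=0$ shows that $T\leq(M+\xi)/\mu$.

\begin{proposition}\label{joint}
There is a $\kappa>0$, independent of $D$, such that for all integers $v,z\geq0$,
\[
\P(\lfloor M\rfloor=v,\ \lfloor\xi\rfloor=z)\leq C(1+v)^{2\varepsilon}\ee^{-\gamma v-\kappa z}.
\]
\end{proposition}
\begin{proof}
Let $\tau_0=0$ and let $\tau_1,\tau_2,\dots$ be the arrival epochs. On the event in question, $T=\tau_n\leq h:=(v+z+2)/\mu$ for some $n$. Moreover, $X(\tau_n)\geq v$, and either $N\zeta_{\eta_0}(\tau_n)\geq z/2$ or $\zeta^+(\tau_n)\geq z/2$. Under $\P$, the variable $\zeta^+(\tau_n)$ is independent of the past and is distributed as $\zeta^+(0)$, which has an exponentially bounded tail. Summing over $n$ and using \eqref{twist}, we bound the probability by
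\[
\ee^{-\gamma v}\Big(\Eh\big[1+A_0(h);\,N\zeta_{\eta_0}(h)\geq z/2\big]+\Eh[1+A_0(h)]\,\P(\zeta^+(0)\geq z/2)\Big).
\]
By the Cauchy--Schwarz inequality and \eqref{zeta}, this is at most $C(1+v)^2\ee^{-\gamma v-\kappa_0z}$ for some $\kappa_0>0$. The probability is also at most $\ee^{-\gamma v}$. Take the geometric mean of the two bounds with weights $\varepsilon$ and $1-\varepsilon$. Neither $M$ nor $\xi$ depends on $D$.
\end{proof}

Let $S(b)$ be the total switching time of those rounds of the cycle that start from some $a<b$. These include the round that serves a customer arriving at time $b$.

\begin{proposition}\label{switch}
With $\omega=4R/(\eta D)$, we have for all $b>0$,
\[
S(b)\leq(c_*+3\varepsilon)\log(2+T)+\omega\big(\xi+|b-T|\big)+C.
\]
\end{proposition}
\begin{proof}
Put $a_1=D+2\xi/\eta$. At most $2+(2a_1+|b-T|)/D$ of the rounds have $a<a_1$ or $T-a_1<a<b$. Together they contribute at most $4R+\omega(\xi+|b-T|)$.

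Now consider a round with $a_1\leq a\leq T-a_1$, so that $\xi\leq\eta a/2$. Its first test is made at clock value $A(a)+S\leq(\theta+N\eta_0)a+\xi+\eta a\leq2\theta La$. By Proposition~\ref{expand}, the same bound holds for its later tests. For $s\leq\min(T,2\theta La)$ we have
\[
|A_i(s)-\theta_is|\leq2\theta L\eta_0a+\xi\leq\eta a.
\]
So a test can fail only at a clock value above $T$. There are three possibilities.
\begin{enumerate}
\item An expansion is completed. The round multiplies $a$ by at least $L$, so there are at most $1+\log(2+T)/\log L$ such rounds. Each takes switching time at most $(c+\varepsilon)\log L$ with $\Gamma$, and at most $(c'+\varepsilon)\log L$ with $\Gamma'$.
\item An expansion is abandoned. Then $T/(2\theta L)<a\leq T$. At least one step was made, so the round multiplies $a$ by at least $1+\eta'$, where $\eta'>0$ is the shortest step of the plans. There are at most $C$ such rounds.
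\item The first test fails. Then $T\in[a,u]$, so $T'=T$ and $d\geq a_1$. Since $\eta_0d+\xi\leq\eta d$, condition \eqref{test2} holds, and the approach divides $T-a$ by $L$. There are at most $1+\log(2+T)/\log L$ such rounds, each with switching time at most $(c+\varepsilon)\log L$.
\end{enumerate}
This proves the claim with $c_*=c+c'$. A single target causes the use of $\Gamma'$ in at most $C$ rounds of the first kind, and only targets up to $3\theta LT$ matter. If $\TT$ is sparse, the rounds of the first kind that use $\Gamma'$ therefore contribute at most $\varepsilon\log(2+T)+C$. This proves the claim with $c_*=2c$.
\end{proof}

\subsection{The delay tail}

\begin{proposition}\label{tail}
If $D$ is large enough, there are $C$ and $t_0$, independent of $\TT$, such that
\[
p_{\pi(\TT)}(t)\leq C\,t^{\gamma c_*+(3\gamma+2)\varepsilon}\ee^{-\gamma t}\qquad\text{for all }t\in\TT\text{ with }t\geq t_0.
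\]
\end{proposition}
\begin{proof}
By \eqref{reward} it suffices to bound $\E[\nu_t]$. Let $\mathcal B=\{M\geq(1+\delta/(2\theta))t\}$. Since $\nu$ has moments of all orders, the inequalities of H\"older and Lundberg give $\E[\nu;\mathcal B]\leq C\ee^{-\gamma t}$. From now on we work outside $\mathcal B$, so that $M<2t$.

For large $t$, no customer served in an expansion has delay above $t$. Indeed, by Proposition~\ref{expand} the delays under $\Gamma'$ are at most $D+(1-\delta^2/(4\theta^2))t$. The same proposition shows that $a\leq4t/(\theta-1)$. Because $t\in\TT$, the plan $\Gamma$ is therefore used only if $a<t/(3\theta L)$, and then the delays are at most $D+2t/3$.

Put $\delta_1=\min(\mu,\delta/(2L))$. We claim that any other customer, with arrival time $b$, has delay
\begin{equation}\label{delay}
W\leq3D+X(b')+S(b)-\delta_1(b'-b)\qquad\text{for some }b'\geq b.
\end{equation}
In a closing tour take $b'=a'+D$. The customer leaves by clock value $A(b')+S(b)$, and $b'-b\leq D$, which gives \eqref{delay}. In an approach take $b'=T'$, so that $b'-b\leq d$. A customer served in the step that starts from the point $z$ of $\Gamma^\downarrow$ arrived after $T'-d\ov z/L$. By \eqref{clock} and \eqref{test2}, this customer leaves by clock value
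\[
A(T')-d\av z/L+(\theta+N)\eta d+S(b).
\]
Since $\av z-\ov z\geq\delta$, we obtain \eqref{delay} when $(\theta+N)\eta\leq\delta/(2L)$.

Now choose $D$ so large that $2\omega\leq\delta_1$ and $4\omega/\delta_1\leq\kappa/(2\gamma)$, with $\kappa$ from Proposition~\ref{joint}. By \eqref{tent} and the triangle inequality,
\[
X(b')-\delta_1(b'-b)\leq M-(\delta_1|b-T|-\xi)^+\leq M-2\omega|b-T|+2\omega\xi/\delta_1.
\]
From $T\leq(2t+\xi)/\mu$ we get $(c_*+3\varepsilon)\log(2+T)\leq(c_*+3\varepsilon)\log t+\omega\xi+C$. Substituting these bounds and Proposition~\ref{switch} in \eqref{delay} yields
\[
W\leq t+g-\omega|b-T|,\qquad\text{where}\quad g=M+(c_*+3\varepsilon)\log t+\frac{\kappa\xi}{2\gamma}+C-t.
\]
So $W>t$ requires $|b-T|<g/\omega$, and \eqref{tent} gives $\nu_t\leq C(g+\xi)\mathbf 1_{\{g>0\}}$.

If $\lfloor M\rfloor=v$ and $\lfloor\xi\rfloor=z$, then $g\leq v-v_z$, where $v_z=t-(c_*+3\varepsilon)\log t-\kappa z/(2\gamma)-C$. Proposition~\ref{joint}, applied with $v<2t$, gives
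\begin{align*}
\E[\nu_t;\mathcal B^c]&\leq Ct^{2\varepsilon}\sum_{z\geq0}(1+z)\ee^{-\kappa z}\sum_{v>v_z}(1+v-v_z)\ee^{-\gamma v}\\
&\leq Ct^{2\varepsilon}\sum_{z\geq0}(1+z)\ee^{-\kappa z-\gamma v_z}\leq C\,t^{\gamma c_*+(3\gamma+2)\varepsilon}\ee^{-\gamma t}.\qedhere
\end{align*}
\end{proof}

Combining the upper and lower bounds, we arrive at the main result of the paper.

\begin{theorem}\label{main}
Let $\beta=2\gamma c$ and $\beta'=\gamma(c+c')$, with $c$ and $c'$ given by \eqref{cdef}.

(i) The smallest achievable tail at a given point satisfies
\[
\inf_\pi p_\pi(t)=t^{\beta+o(1)}\ee^{-\gamma t},\qquad t\to\infty.
\]

(ii) For a single policy, the best exponent is
\[
\inf_\pi\ \limsup_{t\to\infty}\frac{\log\big(\ee^{\gamma t}p_\pi(t)\big)}{\log t}=\beta'.
\]

(iii) For every policy $\pi$ and every $\varepsilon>0$ there is a policy $\pi'$ such that
\[
p_\pi(t)\geq t^{\beta'-\beta-\varepsilon}\,p_{\pi'}(t)
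\]
for arbitrarily large values of $t$. Hence no weakly tail-optimal policy exists if $c<c'$. This is the case whenever $\theta-\theta_i<1$ for $i=1,\dots,N$, and for two queues whenever $\theta<2$.
\end{theorem}
\begin{proof}
The lower bounds in (i) and (ii) follow from Theorem~\ref{lowerthm}. If $\ee^{\gamma t}p_\pi(t)$ is not polynomially bounded, the upper limit in (ii) is infinite. The upper bounds follow from Proposition~\ref{tail} with arbitrarily small $\varepsilon$. For (i) take the sparse set $\TT=\{t\}$, and for (ii) take $\TT=(0,\infty)$.

By (ii) there is a sequence $t_n\to\infty$ with $p_\pi(t_n)\geq t_n^{\beta'-\varepsilon/2}\ee^{-\gamma t_n}$. After passing to a subsequence, $\TT=\{t_1,t_2,\dots\}$ is sparse. Proposition~\ref{tail} then provides one policy $\pi'$ with $p_{\pi'}(t_n)\leq t_n^{\beta+\varepsilon/2}\ee^{-\gamma t_n}$ for all large $n$. This proves the inequality in (iii). The conditions for $c<c'$ are those of Proposition~\ref{gap}.
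\end{proof}

\section{Illustration of the results}

We evaluate the exponents in two settings.

\paragraph{Example 1: two identical exponential queues.}
Let $\lambda_1=\lambda_2=\rho/2$, and let the service times be exponential with mean one. Then $\gamma=1-\rho$ and $\theta_1=\theta_2=1/(2\rho)$. For $\rho\leq1/2$ both exponents vanish. For $\rho>1/2$, \eqref{two} gives
\[
\beta=\frac{(1-\rho)r}{-\log(2\rho-1)},\qquad
\beta'=\frac\beta2+\frac{(1-\rho)r}{2\log\big(1+2(1-\rho)^2/(2\rho-1)\big)}.
\]
So no weakly tail-optimal policy exists at any load above one half, however short the switch-over times are. For $r_{12}=r_{21}=1$ the values are as follows.
\[
\begin{array}{c|ccccc}
\rho&0.6&0.7&0.8&0.9&0.95\\\hline
\beta&0.50&0.65&0.78&0.90&0.95\\
\beta'&0.67&1.13&1.99&4.50&9.50
\end{array}
\]

\paragraph{Example 2: heavy traffic.}
Fix the service-time distributions and the ratios of the arrival rates, and let $\rho\uparrow1$. Denote the limits of $\lambda_i\E[B_i]$ and $\sum_i\lambda_i\E[B_i^2]$ by $\hat\rho_i$ and $m_2$. Expanding $\psi$ at zero gives $\gamma\sim2(1-\rho)/m_2$, $\theta-1\sim1-\rho$ and $\theta_i\to\hat\rho_i$. Hence, for any number of queues, the condition of Theorem~\ref{main}(iii) holds once the load is high enough. For two queues, \eqref{two} yields
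\[
\beta\to\frac{4r\hat\rho_1\hat\rho_2}{m_2},\qquad\beta'\sim\frac{2r\hat\rho_1\hat\rho_2}{m_2(1-\rho)}.
\]
The exponent for a known target stays bounded, whereas the exponent for a single policy diverges.

\section{Discussion and further research}

\paragraph{Method.}
The exponents count the switching time that is lost in two phases, one while the overload builds up and one while the server approaches the critical customers. The second phase always contributes $\gamma c$, because by then the server has seen where the overload ends. The first phase contributes $\gamma c$ or $\gamma c'$, depending on whether smaller delays must be protected as well. Proposition~\ref{maps} connects the stochastic and fluid problems. It moves an almost feasible schedule strictly inside its cone at an arbitrarily small relative cost.

\paragraph{Applicability.}
The lower bounds cover preemptive and randomised policies, and of course those that do not observe service times. The proof of Theorem~\ref{lowerthm}(i) even allows knowledge of all future arrivals. The policies of Section~\ref{upper} never preempt and serve each queue in order of arrival. Hence preemption and reordering within a queue improve neither exponent. These policies do use the service times of waiting customers, and we have made no attempt to keep their constants small.

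\paragraph{Further research.}
We have not determined the factor $t^{o(1)}$, nor whether the infimum in Theorem~\ref{main}(ii) is attained. When $c=c'$, for instance if $\theta\geq2$, our bounds do not decide whether a weakly tail-optimal policy exists. It would also be interesting to find the optimal tail for random switch-over times, and for policies that learn a service time only by completing it.

\end{document}
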